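# Structure-Dependent and $\tau$-Decay QED Corrections to $R(D)$ and $R(D^*)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute QED corrections to $R(D)$ and $R(D^*)$ including the structure of the mesons and the decay of the $\tau$. In the small-velocity limit we obtain the complete $\mathcal O(\alpha)$ correction for any lepton mass and any photon-energy cut. Hadron structure enters only through two static densities. The Coulomb splitting between $R(D^+)$ and $R(D^0)$ in scalar QED, $1.8\%$ in this limit, is replaced by a magnetic term that we estimate at $-0.02\%$. At physical masses and for arbitrary form factors, we show that the $\tau$ drops out of the soft-photon exponent of the decay cascade, up to a small polarization term. The ratio of vetoed events then depends on the cut, and on the light-lepton mass, through the visible lepton spectra. For a 20 MeV cut, its small-velocity correction is $3.0\%$ for muons and $4.8\%$ for electrons, in both charge modes.

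---

The ratios

$$
R(H)=\frac{\mathcal B(\bar B\to H\tau^-\bar\nu_\tau)}{\mathcal B(\bar B\to H\ell^-\bar\nu_\ell)},\qquad H=D,D^*,\quad \ell=e,\mu, \tag{1}
$$

test lepton universality, and their predictions are now precise enough for photons to matter. De Boer, Kitahara and Nišandžić computed the soft-photon corrections to $R(D)$ in scalar QED [1]. They restricted the total photon energy in the $\bar B$ rest frame to lie below $E_{\max}$. For $E_{\max}=20$ MeV, they found that $R(D^+)^{\tau/\mu}$ and $R(D^0)^{\tau/\mu}$ increase by $4.4\%$ and $3.1\%$. The difference is due mainly to the Coulomb factor of the $D^+$ [2].

That calculation treats the mesons as point particles and the $\tau$ as stable, and it covers neither electrons nor the $D^*$. A factorization formula for light leptons was later obtained, with an unknown QED-dependent form factor [3]. Structure-dependent real emission was studied in Ref. [4], and structure-dependent virtual corrections have been computed for purely leptonic decays [5]. The work closest to ours is older. Voloshin found the electrostatic difference between the charged and neutral lepton spectra in the small-velocity limit, for any lepton mass [6].

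In this Letter we obtain two main results. The first is the complete $\mathcal O(\alpha)$ correction in that limit, which combines Voloshin's term and known $\beta$-decay results with a new magnetic term. The second holds at physical masses and concerns the visible ratio

$$
R^\ell_{\rm vis}(H)=\frac{\Gamma(\bar B\to H\,\tau^-[\to\ell^-\bar\nu\nu]\,\bar\nu_\tau)}{\mathcal B(\tau\to\ell\bar\nu\nu)\;\Gamma(\bar B\to H\ell^-\bar\nu_\ell)} . \tag{2}
$$

Both rates carry the same photon cut, and $\mathcal B$ is photon inclusive. A veto measures this ratio, because it also removes photons from the $\tau$ decay. We write $R^{\tau/\ell}$ for the ratio of Ref. [1] and, as there, omit radiation in the decay of $H$.

We do not compute the recoil corrections to the term that is independent of $E_{\max}$ and $m_\ell$. They are the main remaining uncertainty.

## QED corrections in $\bar B\to D^{(*)}\ell\bar\nu_\ell$

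Take $m_b,m_c\to\infty$ at fixed $\Delta=m_B-m_H$, lepton mass $m$ and QCD scale $\Lambda$ [7]. In this section $\ell$ may also be a $\tau$. The lepton has energy $E$, momentum $p$ and velocity $\beta=\tanh\eta$. No relation between $p$ and $\Lambda$ is assumed.

Through $\mathcal O(\alpha)$, and to all orders in QCD, the spectrum is

$$
\frac{d\Gamma}{dE}=\frac{G_F^2|V_{cb}|^2}{2\pi^3}N_H\,pE(\Delta-E)^2\left[1+\frac{\alpha}{2\pi}g+\frac23\frac{\pi\alpha}{\beta}+\delta_E+c_H\delta_M\right]. \tag{3}
$$

Here $N_D=C_V^2$ and $N_{D^*}=3C_A^2$, where $C_{V,A}\approx1$ are lepton-universal matching coefficients. The structure-dependent terms are

$$
\delta_E=-\frac1{Ep}\int_0^\infty dr\,U(r)\left[2m^2\sin2pr-\frac{d}{dr}\frac{\sin2pr}{r}\right], \tag{4}
$$

$$
\delta_M=-\frac1p\int_0^\infty dr\,W(r)\sin2pr,\qquad c_D=\frac{3C_A}{C_V},\qquad c_{D^*}=\frac{C_V}{C_A}-2 . \tag{5}
$$

They involve the electromagnetic current $J_q^\mu$ of the light quarks, sea quarks included. Its matrix elements in the ground-state doublet define two densities,

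$$
\langle J_q^0\rangle=\rho_E(r),\qquad \langle\mathbf J_q\rangle=\nabla\times[\rho_M(r)\boldsymbol\sigma_q],
$$

where $\boldsymbol\sigma_q/2$ is the spin of the light cloud. Then

$$
U(r)=-\alpha\int d^3x'\,\frac{\rho_E(r')}{|\mathbf x-\mathbf x'|},\qquad W(r)=\frac{8\pi\alpha}{3}\rho_M(r). \tag{6}
$$

The function $U$ is the potential energy of the lepton, and $W\boldsymbol\sigma_q$ is the average of $e\mathbf B$ over a sphere of radius $r$. The total light charge is $Q_q=1/3$ for $\bar B^0$ and $-2/3$ for $B^-$. Static densities of this type are accessible on the lattice [8].

The function $g$ is Sirlin's function [9], with the inner-bremsstrahlung spectrum [10] integrated only up to $\omega=\min(E_{\max},K)$, where $K=\Delta-E$:

$$
\begin{aligned}
g={}&3\ln\frac Mm-\frac34+g_0+4f(\eta)\ln\frac{2\omega}{m}\\
&+\int_0^\omega\frac{dk}{k}\left\{\Big(1-\frac kK\Big)^2\Big[4f(\eta)\Big(1+\frac kE\Big)+\frac{2\eta}{\beta}\frac{k^2}{E^2}\Big]-4f(\eta)\right\},\\
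g_0={}&-\frac4\beta\,{\rm Li}_2\Big(\frac{2\beta}{1+\beta}\Big)+\frac\eta\beta\,(2+2\beta^2-4\eta),\qquad f(\eta)=\eta\coth\eta-1 .
\end{aligned}\tag{7}
$$

The arbitrary mass $M$ is compensated by $C_{V,A}$ and cancels in $R(H)$. Setting $\omega=K$ gives the photon-inclusive rate.

To derive Eq. (3), note that modes with momenta of order $m_{b,c}$ only renormalize the weak vertex. Between left-handed two-component lepton spinors, rotational symmetry restricts the vertex to

$$
\mathcal O=C_V-C_A\,\boldsymbol\sigma_Q\cdot\boldsymbol\sigma , \tag{8}
$$

where $\boldsymbol\sigma_Q$ acts on the heavy quark and $\boldsymbol\sigma$ on the leptons. The heavy quark stays at the origin and is the same colour source before and after the decay. The vertex therefore commutes with $J_q$ and with the Hamiltonian of the light cloud. We sort the $\mathcal O(\alpha)$ terms by the number of insertions of $J_q$.

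*Two insertions* modify the light Hamiltonian independently of the heavy flavour and spin. They change the initial and final clouds equally and affect neither their overlap nor $\Delta$.

*No insertion* gives the $\beta$ decay of a static point nucleus. Its charge is $Q_b=-1/3$ at all times, plus one unit created at the decay. The created unit gives the neutron-decay correction $\alpha g/2\pi+\pi\alpha/\beta$, which is common to Fermi and Gamow–Teller transitions [9]. The permanent charge is a static Coulomb source and adds $Q_b\pi\alpha/\beta$, as checked below. The Coulomb coefficient is thus $2/3$, the charm-quark charge, as in the inclusive decay [11].

*One insertion* is taken between ground-state clouds, since the vertex commutes with $J_q$ and cannot excite the cloud. No inelastic intermediate state contributes. The matrix element is time independent, so it emits no real photon. Its coupling to the heavy quark shifts the meson masses, giving

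$$
\Delta=\Delta_0+U(0), \tag{9}
$$

with $\Delta_0$ common to both charge modes. Its coupling to the lepton is that of the static fields in Eq. (6).

These fields change the outgoing spinor at the origin from $u^\dagger$ to $u^\dagger(1+X)$. We sum over lepton spins and over the lepton and antineutrino directions. Rotational invariance then replaces $X$ by $x_E+x_M\,\boldsymbol\sigma\cdot\boldsymbol\sigma_q$, with complex numbers $x_{E,M}$. The rate is proportional to

$$
N_H(1+2\,{\rm Re}\,x_E)+2\,{\rm Re}(x_MT_H),\qquad T_H=\tfrac12{\rm tr}\,\langle\bar B|\mathcal O^\dagger P_H\,\boldsymbol\sigma\cdot\boldsymbol\sigma_q\,\mathcal O|\bar B\rangle . \tag{10}
$$

The trace is over lepton spin, and $P_H$ projects on the hadronic singlet ($D$) or triplet ($D^*$). In the singlet $\bar B$ we have $\langle\sigma_Q^i\sigma_q^j\rangle=-\delta^{ij}$, so

$$
\begin{aligned}
T_D&=3C_VC_A,\\
T_{D^*}&=3C_VC_A+iC_A^2\epsilon_{bja}\langle\sigma_Q^b\sigma_q^j\sigma_Q^a\rangle=3C_VC_A-6C_A^2 .
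\end{aligned}\tag{11}
$$

Both are real, and $c_H=T_H/N_H$. It remains to find $\delta_E=2\,{\rm Re}\,x_E$ and $\delta_M=2\,{\rm Re}\,x_M$.

The sum over lepton states is the local density of states at the origin. It is proportional to the left-handed block of ${\rm Im}\,G(0,0)$, where $G$ is the resolvent of the Dirac Hamiltonian at energy $E+i0$. Its relative change is $\delta_E+\delta_M\boldsymbol\sigma\cdot\boldsymbol\sigma_q$. The free resolvent is

$$
G_0(\mathbf x)=(E+\gamma^0m)\chi-i\boldsymbol\alpha\cdot\hat{\mathbf x}\,\chi',\qquad\chi(r)=-\frac{e^{ipr}}{4\pi r}.
$$

The matrix $\gamma^0$ has no left–left block, so the free value is $-Ep/4\pi$.

For the electric field, terms odd in $\hat{\mathbf x}$ integrate to zero, leaving

$$
\delta G=\int d^3x\,G_0(-\mathbf x)\,U\,G_0(\mathbf x)=\int d^3x\,U\left[(E+\gamma^0m)^2\chi^2+\chi'^2\right].
$$

Its left-handed block is

$$
\frac1{4\pi}\int dr\,U\left[2m^2e^{2ipr}-\frac d{dr}\frac{e^{2ipr}}{r}\right]. \tag{12}
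$$

Dividing the imaginary part by $-Ep/4\pi$ gives Eq. (4).

For the magnetic field, set $\boldsymbol\pi=-i\nabla+e\mathbf A$ and write

$$
G=(E+\boldsymbol\alpha\cdot\boldsymbol\pi+\gamma^0m)\,(p^2-\boldsymbol\pi^2-e\boldsymbol\Sigma\cdot\mathbf B+i0)^{-1}.
$$

At the origin the $\boldsymbol\alpha\cdot\boldsymbol\pi$ term vanishes by parity. The orbital coupling annihilates $\chi$, because $\nabla\cdot\mathbf A=\hat{\mathbf x}\cdot\mathbf A=0$. Hence

$$
\delta G=(E+\gamma^0m)\int d^3x\,\chi^2\,e\boldsymbol\Sigma\cdot\mathbf B=\frac{E+\gamma^0m}{4\pi}\,\boldsymbol\Sigma\cdot\boldsymbol\sigma_q\int dr\,We^{2ipr}. \tag{13}
$$

This gives Eq. (5) and completes the derivation. The magnetic term is the analogue of the Born $\gamma W$ box in nuclear $\beta$ decay [12].

The result passes three checks.

- For a point charge, $U=-Q\alpha/r$, the two terms of Eq. (4) give $Q\pi\alpha(m^2+p^2)/(Ep)=Q\pi\alpha/\beta$. With $Q=Q_q$, Eq. (3) reproduces the Coulomb coefficients of Ref. [1]: one for the $D^+$ and zero for the $D^0$.
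- For $p\gg\Lambda$, Eq. (4) becomes $Ep\,\delta_E=-U(0)\,d(Ep)/dE$, which is Voloshin's result [6].
- For $C_V=C_A$ we have $T_D+T_{D^*}=0$. This is required, because in the inclusive static $V-A$ decay the lepton spin is uncorrelated with the $b$ spin.

The point-like limit requires $p\ll\Lambda$, which fails over most of the phase space.

## QED corrections in the $\tau$ cascade

We now return to physical masses and arbitrary hadron structure. We work at leading power in $E_{\max}$ and in $m_\ell/E_\ell$.

Let $v_c$ be the four-velocity of the charged meson, which is the $B^-$ or the $D^{(*)+}$. Denote relative rapidities by $\eta_{ij}$, and define

$$
h(\eta)=\coth\eta-\frac{\eta}{\sinh^2\eta},\qquad 0\le h<1 .
$$

At $\mathcal O(\alpha)$ the visible ratio satisfies

$$
\frac{d\ln R^\ell_{\rm vis}}{d\ln E_{\max}}=\frac{2\alpha}{\pi}\Big[\langle\ln v_c\!\cdot\!p_\ell\rangle_{\rm casc}-\langle\ln v_c\!\cdot\!p_\ell\rangle_{\rm dir}\Big]-\frac{\alpha}{3\pi}\langle P_c\,h(\eta_{c\tau})\rangle, \tag{14}
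$$

$$
\ln\frac{R^e_{\rm vis}}{R^\mu_{\rm vis}}=\frac\alpha\pi\ln\frac{m_\mu^2}{m_e^2}\Big[\langle\ln E_\ell\rangle_{\rm dir}-\langle\ln E_\ell\rangle_{\rm casc}\Big]. \tag{15}
$$

The averages run over the cascade and direct samples in Eq. (2), and $E_\ell$ is measured in the $\bar B$ frame. The quantity $P_c$ is the $\tau$ polarization along the direction of the charged meson, in the $\tau$ frame. The last term of Eq. (14) is smaller than $\alpha/3\pi=0.08\%$. Everything else is fixed by visible spectra. In particular, the product $\ln m_\ell\ln E_{\max}$, which drives the enhancement of $R^{\tau/\ell}$, is absent.

To derive Eq. (14), recall that a pair of charged legs radiates soft photons with spectrum $A_{ij}\,d\omega/\omega$, where $A_{ij}=(2\alpha/\pi)f(\eta_{ij})$. The vetoed rate scales as $E_{\max}^{A_{ij}}$ [13], so the direct mode has exponent $A_{c\ell}$. Since $\Gamma_\tau\ll E_{\max}$, interference between $\tau$ production and decay cancels [14], and the cascade has exponent $A_{c\tau}+A_{\tau\ell}$.

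Put $a=\eta_{c\tau}$, $b=\eta_{\tau\ell}$, $C=\cosh a\cosh b$ and $S=\sinh a\sinh b$. Then $\cosh\eta_{c\ell}=C-S\cos\theta$, where $\theta$ is the angle between the lepton and the charged meson in the $\tau$ frame. Changing variables from $\theta$ to $\eta_{c\ell}$ gives

$$
\frac12\int d\cos\theta\,f(\eta_{c\ell})=\frac1{2S}\int_{|a-b|}^{a+b}d\eta\,\eta\cosh\eta-1=f(a)+f(b), \tag{16}
$$

$$
\frac12\int d\cos\theta\,\cos\theta\,f(\eta_{c\ell})=\frac1{2S^2}\int_{|a-b|}^{a+b}d\eta\,\eta\cosh\eta\,(C-\cosh\eta)=-\frac12h(a)h(b). \tag{17}
$$

Equation (16) says that an unpolarized $\tau$ drops out. On average, the cascade has the exponent of a direct decay with the same visible velocities. Related angular cancellations are known near the $W^+W^-$ threshold [15].

For a polarized $\tau^-$, the decay distribution is

$$
x^2\big[3-2x+(1-2x)\,\mathbf P\cdot\hat{\mathbf p}_\ell\big]\,dx\,\frac{d\Omega}{2\pi}, \tag{18}
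$$

where $x$ is the lepton energy in the $\tau$ frame in units of $m_\tau/2$. The mean asymmetry is $-1/3$, and $h(b)\to1$ for a light lepton. Therefore

$$
\langle A_{c\tau}+A_{\tau\ell}\rangle=\langle A_{c\ell}\rangle-\frac{\alpha}{3\pi}\langle P_c\,h(a)\rangle .
$$

Since $f(\eta_{c\ell})\to\ln(2v_c\cdot p_\ell/m_\ell)-1$, the lepton mass cancels between the two samples. This proves Eq. (14).

For Eq. (15), we use that the only mass-singular radiation is collinear. Its spectrum in the energy fraction $z$ is $(\alpha/2\pi)\ln(1/m_\ell^2)\,[1+(1-z)^2]\,dz/z$, regardless of hadron structure [16]. The photon-inclusive rate has no mass singularity [17]. Removing $z>E_{\max}/E_\ell$ thus gives, in either sample,

$$
\ln\frac{\Gamma_e}{\Gamma_\mu}=-\frac\alpha\pi\ln\frac{m_\mu^2}{m_e^2}\Big[\langle\ln(E_\ell/E_{\max})\rangle-\frac34\Big]. \tag{19}
$$

The resummation of such factors is discussed in Ref. [18]. The corrections scale as $E_{\max}/E_\ell$ rather than $E_{\max}/m_e$, so the electron mode poses no obstacle. Subtracting Eq. (19) for the two samples gives Eq. (15).

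The normalization of $R_{\rm vis}$ follows from the probability $\mathcal V$ that the $\tau$ decay passes the veto:

$$
R^\ell_{\rm vis}=R^{\tau/\ell}\langle\mathcal V\rangle ,
$$

$$
\begin{aligned}
\ln\mathcal V={}&-\frac\alpha\pi\left[\Big(L-\frac{17}{12}\Big)\Big(2\ln\frac{m_\tau}{2E_{\max}}-\frac73+2f(\eta)\Big)-\frac{\pi^2}{6}+\frac{125}{144}\right]\\
&+\frac{\alpha}{3\pi}\Big(L-\frac{19}{12}\Big)P\,h(\eta).
\end{aligned}\tag{20}
$$

Here $L=\ln(m_\tau/m_\ell)$, while $\eta$ and $P$ are the rapidity and longitudinal polarization of the $\tau$ in the $\bar B$ frame. At $\eta=0$, Eq. (20) is the small-cut limit of the known radiative rate [19].

The other terms come from the boost. In the $\tau$ frame, the photon density around the lepton has zeroth and first Legendre moments $(2\alpha/\pi)(L+\ln x-1)$ and $(2\alpha/\pi)(L+\ln x-3/2)$. Folding these with Eq. (18) gives the soft spectrum

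$$
\frac{2\alpha}{\pi}\left[L-\frac{17}{12}-\frac P3\Big(L-\frac{19}{12}\Big)\cos\vartheta\right]\frac{d\omega}{\omega}\frac{d\cos\vartheta}{2},
$$

with $\vartheta$ measured from the flight direction. In this frame the cut is $\omega<E_{\max}/(\cosh\eta+\sinh\eta\cos\vartheta)$. The logarithm of the denominator has angular mean $f(\eta)$ and first moment $h(\eta)/2$, which yields Eq. (20).

## Numerical result: dependence on $E_{\max}$

We first use the small-velocity limit, with $\Delta=3.412$ GeV for the $D$ and $3.271$ GeV for the $D^*$. All numbers below were evaluated by hand from the displayed formulas.

Define $\varrho=m_\tau/\Delta$, $s=\sqrt{1-\varrho^2}$ and $y=\ln[(1+s)/\varrho]$. The tree-level ratio $R_0$ and the averages over the $\tau$ spectrum are

$$
\begin{aligned}
R_0&=\left(1-\tfrac92\varrho^2-4\varrho^4\right)s+\tfrac{15}2\varrho^4y,\\
R_0\langle1/\beta\rangle&=1-10\varrho^3+15\varrho^4-6\varrho^5,\\
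R_0\langle\eta/\beta\rangle&=\left(1+\tfrac{45}8\varrho^4\right)y-\left(\tfrac{47}{60}+\tfrac{317}{120}\varrho^2+\tfrac{16}5\varrho^4\right)s,\\
R_0\langle1-\beta h\rangle&=10\varrho^2\left[\left(1+\tfrac32\varrho^2\right)y-\left(\tfrac{11}6+\tfrac23\varrho^2\right)s\right],\\
R_0\langle\Delta^2/p^2\rangle&=10\left[(1+2\varrho^2)s-3\varrho^2y\right].
\end{aligned}\tag{21}
$$

For the $D$, the four averages are $1.766$, $1.201$, $0.693$ and $10.87$. For the $D^*$ they are $1.832$, $1.185$, $0.713$ and $11.15$. The $\tau$ polarization is $P=-\beta$.

Consider first the structure-dependent terms. In the total rate, $\delta_E$ shifts $\Delta$ to $\Delta-U(0)$ and so cancels the mass shift in Eq. (9), up to $\mathcal O(\alpha\Lambda^3/\Delta^3)$ [6]. We accordingly define $R_0$ with the same $\Delta_0$ for both charge modes.

The magnetic term enters one power of $\Lambda/\Delta$ earlier. Integration by parts gives

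$$
\delta_M=-\frac1{2p^2}\left[W(0)+\int dr\,W'(r)\cos2pr\right].
$$

The second term is suppressed by $\Lambda/\Delta$ in the total rate. Since $\langle\Delta^2/p^2\rangle=10$ for a light lepton, the leading isospin asymmetry is

$$
\frac{R(H^+)}{R(H^0)}-1=-\frac{c_H\,[W_+(0)-W_0(0)]}{2\Delta^2}\Big(\langle\Delta^2/p^2\rangle_\tau-10\Big). \tag{22}
$$

The same magnetic field contributes $-4W(0)/3m_c$ to $m_{D^*}-m_D$. As an estimate, we attribute to it the measured $-1.4$ MeV difference between the charged and neutral hyperfine splittings. With $m_c=1.5$ GeV, this gives $W_+(0)-W_0(0)\approx1.6\times10^{-3}\,{\rm GeV}^2$.

Equation (22) is then about $-2\times10^{-4}$ for the $D$ and $+1\times10^{-4}$ for the $D^*$. The point-like Coulomb factor would instead give $\pi\alpha(\langle1/\beta\rangle-1)=1.8\%$ for the $D$.

Up to these small terms, both charge modes receive the correction

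$$
\ln\frac{R^{\tau/\ell}}{R_0}=\frac{\alpha}{2\pi}\big(\langle g\rangle_\tau-\langle g\rangle_\ell\big)+\frac{2\pi\alpha}{3}\big(\langle1/\beta\rangle_\tau-1\big). \tag{23}
$$

For a soft cut, the integral in Eq. (7) is negligible. With $\bar E=\Delta\,e^{-47/60}$, the light-lepton average is

$$
\langle g\rangle_\ell=3\ln\frac M{m_\ell}-\frac34-\frac{2\pi^2}3+4\left[\Big(\ln\frac{2\bar E}{m_\ell}-1\Big)\ln\frac{E_{\max}}{\bar E}-\frac{769}{3600}\right].
$$

The only average for which we use quadrature is $\langle g_0\rangle_\tau$, which is about $-6.9$ for the $D$ and $-6.8$ for the $D^*$. An error of $0.1$ in it changes Eq. (23) by $0.01\%$.

**Table I.** Small-velocity values of $\ln(R/R_0)$ at $E_{\max}=20$ MeV, and their slope in $\ln E_{\max}$, in percent. Light-lepton masses are kept only in logarithms, and $\mathcal O(\alpha^2)$ effects such as pair emission are omitted.

| Ratio | $D^+,\,D^0$ | $D^{*+},\,D^{*0}$ | Slope |
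|---|---|---|---|
| $R^{\tau/\mu}$ | 4.7 | 4.7 | $-1.0$ |
| $R^{\tau/e}$ | 13.7 | 13.6 | $-3.5$ |
| $R^\mu_{\rm vis}$ | 3.0 | 3.0 | $-0.4$ |
| $R^e_{\rm vis}$ | 4.8 | 4.8 | $-0.4$ |

Table I shows that including the $\tau$ decay reduces the slope by a factor of about three for muons and ten for electrons. The difference between electrons and muons falls from $8.9\%$ to $1.8\%$.

At physical masses, the $\tau$ rapidity obeys $\eta<0.94$. For muons and $E_{\max}=20$ MeV, Eq. (20) then places $\ln\langle\mathcal V\rangle$ between $-1.5\%$ and $-1.8\%$, whatever the form factors. The values $4.4\%$ and $3.1\%$ of Ref. [1] thus correspond to visible corrections of about $2.7\%$ and $1.4\%$.

By Eq. (3), these two point-like values have the correct small-velocity limit only when averaged with weights $2/3$ and $1/3$. This average retains the point-like recoil dependence. It gives $4.0\%$ for $R(D)^{\tau/\mu}$ and about $2.3\%$ for $R^\mu_{\rm vis}(D)$, for both charge modes. It is an estimate rather than a controlled calculation. Its distance of about $0.7\%$ from Table I indicates the possible size of the recoil terms.

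## Analytic result: dependence on $M^2_{\rm miss}$

The direct mode is often selected by a cut $M^2_{\rm miss}<\hat M^2$. Reference [1] converted this cut to $E_{\max}\approx\hat M^2/2E_\nu$ by assuming isotropic emission. The conversion can be done exactly in the soft limit.

For a light lepton, the equivalent energy cut in the rest frame of the charged meson is

$$
E_{\max}=\frac{\hat M^2E_\ell}{q^2}\exp\left[-\frac{J(t)}{2f(\eta_{c\ell})}\right],\qquad t=\frac{q^2}{4E_\ell E_\nu}, \tag{24}
$$

$$
J(t)={\rm Li}_2(1-t)-\frac{\pi^2}6+\frac12\ln^2t+\ln t+1 . \tag{25}
$$

Here $q=p_\ell+p_\nu$, all energies refer to that frame, and we assume $t\gg m_\ell^2/E_\ell^2$ and $\hat M^2\ll q^2$.

To see this, note that the cut requires $\sum_ip_\nu\cdot k_i<\hat M^2/2$. Soft photons form a Poisson process with intensity $w\,d\Omega\,d\omega/\omega$, where $\int w\,d\Omega=A_{c\ell}$. Write $k=\omega\hat k$. The Laplace transform of the distribution of $\sum_ip_\nu\cdot k_i$ differs from that of $\sum_i\omega_i$ by the constant factor $\exp[-\int w\,d\Omega\,\ln(p_\nu\cdot\hat k)]$. To all orders, therefore,

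$$
\ln E_{\max}=\ln\frac{\hat M^2}{2}-\frac1{A_{c\ell}}\int w\,d\Omega\,\ln(p_\nu\cdot\hat k).
$$

Let $t'=\sin^2(\theta_{\gamma\ell}/2)$. The azimuthal mean of the logarithm is $\ln[2E_\nu(1-t_<)t_>]$, where $t_<$ and $t_>$ are the smaller and larger of $t$ and $t'$. Subtracting its collinear value $\ln(2E_\nu t)$ allows us to use the massless density $w\,d\Omega=(\alpha/\pi)(1-t')\,dt'/t'$. The remainder is $\alpha/\pi$ times

$$
\int_0^tdt'\,\frac{1-t'}{t'}\ln(1-t')+\int_t^1dt'\,\frac{1-t'}{t'}\ln\frac{(1-t)t'}{t}=J(t),
$$

which proves Eq. (24).

For a 1.5 GeV muon in $B^-$ decay, the resulting rate differs from the isotropic estimate by $+1.5\%$ at $t=0.1$ and by $-0.6\%$ at $t=1$.

## Conclusions

We have obtained the complete $\mathcal O(\alpha)$ correction to $R(D)$ and $R(D^*)$ in the small-velocity limit, for all lepton flavours and any photon cut. It needs no hadronic model and has no residual renormalization scale. In this limit the charged and neutral ratios agree up to a tiny magnetic term.

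At physical masses, Eqs. (14), (15) and (20) give the cut dependence, the electron-to-muon ratio and the effect of the $\tau$ decay for arbitrary hadron structure. The enhancement of $R^{\tau/\ell}$ should not be applied directly to a vetoed measurement, because radiation in the $\tau$ decay removes a large part of it.

The physical recoil is not small. Already at first order in the $D^{(*)}$ velocity, the weak vertex excites $P$-wave states, and the cut-independent term acquires an inelastic contribution. We have neither computed nor bounded this contribution. A prediction accurate to a few per mille will require it, together with the recoil dependence of the hard corrections.
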